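\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mi}{{\cal M}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{A Short Proof of the Invariance Principle\\ for the Voter Model Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start the voter model on $\Z$ from a step of $1$'s followed by $0$'s, and let its kernel have mean zero and finite variance $\sigma^2$. Athreya and Sun proved that the diffusively rescaled configuration, viewed as a measure-valued process, converges weakly to $(1_{\{x<\sigma B_t\}}\dd x)_{t\geq 0}$, where $B$ is a standard Brownian motion. In this note we derive their theorem from two short generator computations and the martingale central limit theorem. The proof uses neither duality nor interface tightness, and there is no tightness criterion to verify.
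\end{abstract}

\section{Introduction}

Let $p(\cdot)$ be the step distribution of an irreducible random walk on $\Z$. In the voter model $(\eta_t)_{t\geq 0}$ with kernel $p(\cdot)$, every site $x\in\Z$ holds an opinion $\eta_t(x)\in\{0,1\}$, and copies the opinion of $x+k$ at rate $p(k)$. We write the generator as
\begin{equation}\label{gen}
L=\sum_{k\in\Z}p(k)L_k,\qquad L_kF(\eta):=\sum_{x\in\Z}\big(F(\eta^{x,x+k})-F(\eta)\big),
\end{equation}
where $\eta^{x,y}$ is $\eta$ with the value at $x$ overwritten by $\eta(y)$. A change of opinion is called a {\em flip}. The process is constructed in~\cite{L85}. Let $h_m(x):=1_{\{x\leq m\}}$ be the step at $m\in\Z$. Throughout, $\eta_0=h_0$.

The sites between the leftmost $0$ and the rightmost $1$ form the {\em interface}. Cox and Durrett~\cite{CD95} proved that its length is tight in $t$ when $p(\cdot)$ has a finite third moment. Belhaouari, Mountford and Valle~\cite{BMV07} obtained this {\em interface tightness} from a finite second moment, and Sturm and Swart~\cite{SS08} found a shorter proof. Under diffusive scaling, the endpoints of the interface converge in path space to a Brownian motion if $p(\cdot)$ is centred and has a finite moment of some order $\gamma>3$, but not if a moment of order $\gamma<3$ is infinite; see~\cite{NRS05,BMSV06}.

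Athreya and Sun~\cite{AS11} showed that two moments are enough if one follows, in place of the endpoints, the random measures
$$
\mu^N_t:=\frac1N\sum_{x\in\Z}\eta_{tN^2}(x)\,\delta_{x/N},\qquad t\geq 0,\ N>1.
$$
Give the space $\Mi(\R)$ of non-negative Radon measures the vague topology, and the space $D([0,\infty),\Mi(\R))$ of c\`adl\`ag paths the Skorohod topology. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Athreya and Sun]\label{T:main}
Suppose that $\sum_k kp(k)=0$ and $\sigma^2:=\sum_k k^2p(k)<\infty$, and let $B$ be a standard Brownian motion. As $N\to\infty$,
$$
(\mu^N_t)_{t\geq 0}\Longrightarrow (1_{\{x<\sigma B_t\}}\dd x)_{t\geq 0}\qquad\mbox{in } D([0,\infty),\Mi(\R)).
$$
\end{theorem}

The proof in~\cite{AS11} has two parts. Tightness is checked through the criteria of Jakubowski and Aldous, using estimates on the dual coalescing random walks. The limit is identified from the convergence of these walks to coalescing Brownian motions~\cite{NRS05} and the coupling of forward and backward Brownian motions~\cite{STW00}. Sun, Swart and Yu~\cite{SSY21}, who extended the theorem to weakly biased voter models, identify the limit in another way. They observe that the {\em weighted midpoint} of the interface is a random walk whose clock is the integrated flip rate. They prove a law of large numbers for this clock from interface tightness, an equilibrium identity of~\cite{SSY19} and renewal theory. Tightness of the measure-valued process again takes a separate argument.

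Our proof is closest to~\cite{SSY21} and~\cite{SS08}. From the former we take the midpoint. From the latter we take the formula $L(2H)=\sigma^2-R$, where $H$ is the number of inversions, introduced in~\cite{CD95}, and $R$ is the total flip rate. Since $H\geq0$, this formula shows that $R$ is at most $\sigma^2$ on average. The step that appears to be new is a matching lower bound, obtained by counting discordant pairs in windows of fixed length (Lemma~\ref{L:G}). The two bounds determine the clock. Because they hold at stopping times, they also keep $H$ small at all times simultaneously, so that the configuration never strays far from the step at its midpoint. This takes the place of the tightness proof.

The argument gives slightly more than vague convergence: the number of sites in all of $\Z$ at which $\eta_s$ differs from the step at its midpoint is $o(\sqrt t)$ in probability, uniformly in $s\leq t$. On the other hand it needs a finite interface, whereas the tightness part of~\cite{AS11} applies to any initial configuration.

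\section{Proof}

We first reduce Theorem~\ref{T:main} to two estimates, one on the flip rate and one on the number of inversions. We then prove the two together, by bounding the flip rate from above and from below.

\subsection{Reduction to two estimates}

Let $\Omega_*$ be the countable set of configurations that differ from $h_0$ at finitely many sites. For $\eta\in\Omega_*$, put
$$
I_k(\eta):=\#\{x:\eta(x)\neq\eta(x+k)\},\qquad R(\eta):=\sum_k p(k)I_k(\eta),
$$
so that $R$ is the total flip rate. Clearly $I_{-k}=I_k$ and $I_{j+k}\leq I_j+I_k$, and hence $I_k\leq |k|I_1$. By irreducibility, $1=k_1+\cdots+k_r$ for some $k_i$ with $p(k_i)>0$. With $C:=\sum_i 1/p(k_i)$, it follows that
\begin{equation}\label{IR}
R\leq\sigma I_1\qquad\mbox{and}\qquad I_1\leq CR.
\end{equation}
A flip raises $I_1$ by at most $2$, so $R\leq\sigma(1+2j)$ after $j$ flips. Thus $(\eta_t)_{t\geq0}$ is a non-explosive Markov chain on $\Omega_*$. Let
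$$
A_t:=\int_0^t R(\eta_s)\,\dd s.
$$
We use Dynkin's formula in the following form. If $F:\Omega_*\to\R$ and the double series $LF(\eta)$ converges absolutely for each $\eta$, then
$$
Z^F_t:=F(\eta_t)-F(\eta_0)-\int_0^t LF(\eta_s)\,\dd s
$$
is a local martingale, localized by exit times from finite subsets of $\Omega_*$. If every flip changes $F$ by at most $c$, then $\langle Z^F\rangle_t\leq c^2A_t$, with equality if every flip changes $F$ by $\pm c$.

Define the {\em midpoint} and the {\em number of inversions} of $\eta\in\Omega_*$ by
$$
M(\eta):=\sum_x\big(\eta(x)-h_0(x)\big),\qquad
H(\eta):=\#\{(x,y):x<y,\ \eta(x)=0,\ \eta(y)=1\},
$$
and write $M_t:=M(\eta_t)$ and $H_t:=H(\eta_t)$. Since $\sum_x(\eta(x)-h_{M(\eta)}(x))=0$, there are as many $0$'s in $(-\infty,M(\eta)]$ as there are $1$'s in $(M(\eta),\infty)$. Each such $0$ forms an inversion with each such $1$. Therefore
\begin{equation}\label{dist}
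\sum_x|\eta(x)-h_{M(\eta)}(x)|\leq 2\sqrt{H(\eta)}.
\end{equation}

We will show that, as $t\to\infty$,
\begin{itemize}
\item[{\bf (E1)}] $A_t/t\to\sigma^2$ in probability;
\item[{\bf (E2)}] $\sup_{s\leq t}H_s/t\to0$ in probability.
\end{itemize}

\noindent
{\bf Proof of Theorem~\ref{T:main}, given (E1)--(E2).} We need the following case of the martingale central limit theorem~\cite[Theorem 7.1.4]{EK86}. Let $X^N$ be c\`adl\`ag local martingales started at $0$, with jumps bounded by $1/N$. If each $\langle X^N\rangle$ is continuous and $\langle X^N\rangle_t\to\sigma^2t$ in probability for every $t$, then $X^N\Rightarrow\sigma B$ in $D([0,\infty),\R)$.

We have $L_kM(\eta)=\sum_x(\eta(x+k)-\eta(x))=-k$, so $LM=0$. Every flip changes $M$ by $\pm1$. Hence $(M_t)_{t\geq0}$ is a local martingale with $\langle M\rangle_t=A_t$, and {\bf (E1)} gives $X^N\Rightarrow\sigma B$ for $X^N_t:=M_{tN^2}/N$. The map $a\mapsto 1_{\{x<a\}}\dd x$ from $\R$ to $\Mi(\R)$ is continuous, so the processes $\nu^N_t:=1_{\{x<X^N_t\}}\dd x$ converge weakly to the limit in Theorem~\ref{T:main}.

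It remains to compare $\mu^N$ with $\nu^N$. For continuous $f$ with compact support, $\frac1N\sum_{x\leq m}f(x/N)=\int_{-\infty}^{m/N}f(\lceil Ny\rceil/N)\,\dd y$, and so by (\ref{dist}),
$$
\Big|\int f\,\dd\mu^N_t-\int f\,\dd\nu^N_t\Big|
\leq\frac{2|f|_\infty}{N}\sqrt{H_{tN^2}}+\int_\R\Big|f\Big(\frac{\lceil Ny\rceil}{N}\Big)-f(y)\Big|\,\dd y.
$$
The last integral tends to $0$ and does not depend on $t$. The vague topology is induced by a metric $d(\mu,\nu)=\sum_j2^{-j}\big(1\wedge|\int f_j\,\dd\mu-\int f_j\,\dd\nu|\big)$, for a suitable sequence of such functions $f_j$. By {\bf (E2)}, $\sup_{t\leq T}d(\mu^N_t,\nu^N_t)\to0$ in probability for every $T$. Thus $\mu^N$ has the same weak limit as $\nu^N$.
\qed

\subsection{Upper bound on the flip rate}

The next lemma is essentially~\cite[Lemmas 2 and 3]{SS08}. We give a shorter proof, based on the classical relation (\ref{energy}) between the charge and the energy of a Maya diagram (see e.g.~\cite{BB18}).

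\begin{lemma}\label{L:H}
We have $L(2H)=\sigma^2-R$, and for every bounded stopping time $\tau$,
\begin{equation}\label{upper}
\E[2H_\tau+A_\tau]\leq\sigma^2\E[\tau].
\end{equation}
\end{lemma}

\noindent
{\bf Proof.} For $\eta\in\Omega_*$,
\begin{equation}\label{energy}
Q(\eta):=\sum_x(2x-1)\big(\eta(x)-h_0(x)\big)=M(\eta)^2+2H(\eta).
\end{equation}
Indeed, both sides equal $m^2$ at $h_m$, both increase by $2$ when an adjacent pair $10$ is changed to $01$, and every $\eta\in\Omega_*$ arises from a step by finitely many such changes.

Since $Q$ is affine in $\eta$, we have $L_kQ(\eta)=Q(\eta(\cdot+k))-Q(\eta)$. Passing from $\eta$ to $\eta(\cdot+k)$ lowers $M$ by $k$ and preserves $H$, so $L_kQ=-2kM+k^2$. Also $L_k(M^2)=2ML_kM+I_k=-2kM+I_k$. Subtracting,
$$
L_k(2H)=k^2-I_k.
$$
For fixed $\eta$, the sum $L_kH(\eta)$ involves $O(|k|)$ flips, at sites $x=O(|k|)$. By (\ref{energy}), each changes $H$ by $O(|k|)$. Hence $LH(\eta)$ converges absolutely, $L(2H)=\sigma^2-R$, and $2H_t+A_t-\sigma^2t$ is a local martingale started at $0$. As $2H_t+A_t\geq0$, optional stopping and Fatou's lemma give (\ref{upper}).
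\qed

\subsection{Lower bound on the flip rate}

For an integer $n\geq1$ and $\eta\in\Omega_*$, let
$$
S_z(\eta):=\sum_{x=z}^{z+n-1}\eta(x),\qquad G_n:=\frac1n\sum_{z\in\Z}S_z(n-S_z).
$$
Only finitely many terms of the last sum are non-zero. A flip affects $n$ of the terms, each by at most $n$, so it changes $G_n$ by at most $n$. Since $G_n(h_m)$ does not depend on $m$, (\ref{dist}) gives
\begin{equation}\label{lip}
|G_n(\eta)-G_n(h_0)|\leq2n\sqrt{H(\eta)}.
\end{equation}

\begin{remark}{\rm
To motivate $G_n$, note that $G_n(\eta)-G_n(h_0)$ counts each inversion $(x,y)$ with weight $2(1-\frac{y-x}{n})^+$, and is thus a truncation of $2H$. From (\ref{upper}) we only learn that $H_t=O(t)$, but then the truncation is $O(\sqrt t)$ by (\ref{lip}), so its drift must average to zero. The next lemma says that this drift is still at least $\sigma^2-R$, up to a small error. One can also view $G_n$ as a block analogue of the functional $\int u(1-u)\,\dd x$, familiar from interfaces of the heat equation with Fisher--Wright noise~\cite{T95}.
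}\end{remark}

\begin{lemma}\label{L:G}
There are constants $\eps_n\geq0$ with $\eps_n\to0$ such that $\sigma^2-R\leq LG_n+\eps_nR$ on $\Omega_*$.
\end{lemma}

\noindent
{\bf Proof.} The function $g(s):=s(n-s)$ satisfies $g(s+u)-g(s)=(n-2s)u-u^2$. We apply this with $u=\pm1$ and use $L_kS_z=S_{z+k}-S_z$ to get
$$
L_k\big(g(S_z)\big)=(n-2S_z)(S_{z+k}-S_z)-\#\{x\in[z,z+n):\eta(x)\neq\eta(x+k)\}.
$$
By the same identity, the first term on the right is $g(S_{z+k})-g(S_z)+(S_{z+k}-S_z)^2$. When we sum over $z$, the values of $g$ cancel, leaving
\begin{equation}\label{LG}
L_kG_n+I_k=\frac1n\sum_z(S_{z+k}-S_z)^2.
\end{equation}
The right-hand side is even in $k$, so let $k\geq1$. Then
$$
S_z-S_{z+k}=\sum_{i=0}^{k-1}\big(\eta(z+i)-\eta(z+n+i)\big).
$$
There are at least $n$ sites $z$ with $\eta(z)=1$ and $\eta(z+n)=0$, namely the rightmost $1$ in each residue class modulo $n$. For such a site, $S_z-S_{z+k}=k$ unless $\eta$ is non-constant on $[z,z+k)$ or on $[z+n,z+n+k)$. This exception concerns at most $2kI_1$ values of $z$. Hence for every $k\in\Z$, the right-hand side of (\ref{LG}) is at least $k^2(1-2I_1|k|/n)$. It is also non-negative, and $I_1\geq1$, so
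$$
L_kG_n+I_k\geq k^2-2I_1k^2\Big(1\wedge\frac{|k|}{n}\Big).
$$
Multiply by $p(k)$, sum over $k$, and use $I_1\leq CR$ from (\ref{IR}). This gives the inequality with $\eps_n:=2C\sum_kp(k)k^2(1\wedge\frac{|k|}{n})$, which tends to $0$ by dominated convergence.
\qed

\noindent
{\bf Proof of (E1)--(E2).} Let $\tau\leq t$ be a stopping time, and put $U:=\sigma^2\tau-A_\tau$. Integrating Lemma~\ref{L:G} along the path gives
$$
U\leq G_n(\eta_\tau)-G_n(h_0)-Z^{G_n}_\tau+\eps_nA_\tau.
$$
By (\ref{upper}), both $\E[H_\tau]$ and $\E[A_\tau]$ are at most $\sigma^2t$. Therefore $\E|G_n(\eta_\tau)-G_n(h_0)|\leq2n\sigma\sqrt t$ by (\ref{lip}), and $\E[(Z^{G_n}_\tau)^2]\leq n^2\E[A_\tau]\leq n^2\sigma^2t$. It follows that
$$
\E[U^+]\leq3n\sigma\sqrt t+\eps_n\sigma^2t.
$$
Now (\ref{upper}) also says that $\E[2H_\tau]\leq\E[U]$, and so $\E[2H_\tau+|U|]\leq\E[U+|U|]=2\E[U^+]$. Dividing by $t$, and letting first $t\to\infty$ and then $n\to\infty$, we obtain
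\begin{equation}\label{key}
\lim_{t\to\infty}\frac1t\,\sup_{\tau\leq t}\E\big[2H_\tau+|A_\tau-\sigma^2\tau|\big]=0,
\end{equation}
where the supremum is over stopping times. The choice $\tau=t$ gives {\bf (E1)}. For $\delta>0$, the choice $\tau=t\wedge\inf\{s:H_s>\delta t\}$ gives
$$
\P\Big(\sup_{s\leq t}H_s>\delta t\Big)\leq\frac{\E[H_\tau]}{\delta t}\longrightarrow0,
$$
which is {\bf (E2)}. This completes the proof of Theorem~\ref{T:main}.
\qed

\end{document}
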